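\documentclass{article}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\MinDNF}[1]{\ensuremath{\mathsf{MinDNF}_{#1}}}
\newcommand{\MinCNF}[1]{\ensuremath{\mathsf{MinCNF}_{#1}}}
\newcommand{\size}[1]{\mathrm{size}_{#1}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\PTIME}{\ensuremath{\mathrm{P}}}
\newcommand{\DT}{\ensuremath{\mathrm{DTIME}(n^{O(\log\log n)})}}
\newcommand{\Ft}{\mathbb{F}_3}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{Logarithmic Hardness for Two-Level Logic Minimization}
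\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
Two-level logic minimization asks for a smallest DNF formula for a Boolean function that is given by its truth table. On tables of length $N$, the greedy algorithm achieves approximation ratio $O(\log N)$, and it has been open whether a ratio of $o(\log N)$ is possible in polynomial time. We show that it is not, unless $\NP\subseteq\DT$. Under this assumption, the best achievable ratio is therefore $\Theta(\log N)$. Assuming only $\PTIME\neq\NP$, we obtain a lower bound of $\Omega(\log N/\log\log N)$. Both results hold for DNF and CNF formulas, and whether terms or literals are counted. The strongest earlier bound was $(\log N)^{1-\delta}$ for every fixed $\delta>0$, under the assumption that $\NP$ is not contained in quasi-polynomial time.
\end{abstract}

\section{Introduction}

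Finding a shortest disjunctive normal form for a Boolean function is among the oldest optimization problems in computer science. It goes back to Quine~\cite{Qui52} and McCluskey~\cite{McC56}, and is known in circuit design as \emph{two-level logic minimization}. We consider the classical version, in which a function of $d$ variables is given by its full truth table of length $N=2^d$, and we ask how closely the size of a smallest DNF formula can be approximated in time polynomial in $N$.

Masek~\cite{Mas79} proved that the exact problem is \NP-complete. Since it is a special case of set cover, the greedy algorithm approximates it within $1+\ln N$. For general set cover, this ratio is essentially optimal~\cite{Fei98,DS14}. In DNF minimization, however, the sets are subcubes of a cube whose dimension is only logarithmic in the input length, and the lower bounds for set cover do not carry over. Allender, Hellerstein, McCabe, Pitassi, and Saks~\cite{AHM08} showed that the greedy algorithm itself can be off by a factor of $\Omega(\log N)$. They left open whether some other algorithm achieves $o(\log N)$.

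Lower bounds are known under two kinds of assumptions:
\begin{itemize}
 \item If $\PTIME\neq\NP$, then the ratio $(\log N)^\delta$ cannot be achieved for \emph{some} constant $\delta>0$. This is due to Feldman~\cite{Fel09}.
 \item If $\NP$ is not contained in quasi-polynomial time, then the ratio $(\log N)^{1-\delta}$ cannot be achieved for \emph{any} constant $\delta>0$. This is due to Khot and Saket~\cite{KS08}, who improved on a bound from~\cite{AHM08}.
\end{itemize}
Bounds of this kind are also used outside of two-level logic. For example, they are the base case in Ilango's hardness proof for minimizing formulas of any constant depth~\cite{Ila20}.

We answer the question of Allender et al.\ negatively, under the assumption that Feige~\cite{Fei98} used for set cover. In detail, we prove the following:
\begin{enumerate}
 \item There is a constant $c>0$ such that no polynomial-time algorithm achieves the ratio $c\log N$, unless $\NP\subseteq\DT$. This matches the greedy algorithm up to a constant factor.
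 \item There is a constant $c>0$ such that it is \NP-hard to achieve the ratio $c\log N/\log\log N$. This already improves both the ratio and the assumption in~\cite{KS08}.
 \item Both bounds apply to the number of terms and to the number of literals, to DNF and to CNF formulas, and to algorithms that only estimate the optimum. All reductions are deterministic.
\end{enumerate}
The only hardness result needed for the first bound is that $3$-colorability is \NP-hard with some constant gap. In particular, its proof does not use the parallel repetition theorem.

\section{Minimization as a Covering Problem}\label{sect:covering}

A \emph{term} is a conjunction of literals, and a \emph{DNF formula} is a disjunction of terms. For $f\colon\set{0,1}^d\to\set{0,1}$, let $\size t(f)$ be the least number of terms, and $\size l(f)$ the least number of literal occurrences, in a DNF formula for $f$. We write $[n]=\set{1,\dots,n}$, and $\log$ is the binary logarithm. For each of the two measures, we have the following problem:

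\medskip
\begin{tabular}{ll}
\textit{Problem:} & $\MinDNF{t/l}$ \\
\textit{Input:} & The truth table of a function $f$, of length $N=2^d$ \\
\textit{Output:} & The number $\size{t/l}(f)$
\end{tabular}
\medskip

An algorithm \emph{approximates the problem within} $\alpha(N)$ if its output always lies between $\size{t/l}(f)$ and $\alpha(N)\cdot\size{t/l}(f)$. Lower bounds for this task clearly apply to algorithms that produce formulas as well. The problems $\MinCNF{t/l}$ are defined in the same way, with clauses in place of terms. Complementing the truth table and applying De Morgan's laws gives:

\begin{proposition}\label{prop:duality}
 $\MinDNF{t/l}$ and $\MinCNF{t/l}$ admit the same polynomial-time approximation ratios.
\end{proposition}

\subsection{Upper Bound: The Greedy Algorithm}

We first recall the well-known bound that our main result matches.

\begin{proposition}\label{prop:greedy}
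 $\MinDNF{t/l}$ can be approximated within $1+\ln N$ in polynomial time.
\end{proposition}

\begin{proof}
 Constant functions are trivial. Otherwise, list those of the $3^d=N^{\log 3}$ satisfiable terms that imply $f$, each with cost $1$ or with its number of literals as cost. DNF formulas for $f$ correspond to covers of $f^{-1}(1)$ by these terms. The greedy algorithm for weighted set cover has the stated ratio~\cite{Chv79}.
\end{proof}

\subsection{Containment Systems}

Our reductions produce set cover instances in which covering is given by inclusion between subsets of a small ground set.

\begin{definition}
 A \emph{containment system} of \emph{width} $w$ consists of a ground set with $w$ elements, an indexed family of subsets called \emph{patterns}, and a family of subsets called \emph{points}, such that every point contains a pattern. A \emph{cover} is a set of patterns such that every point contains one of them. The least size of a cover is denoted by $\opt$.
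\end{definition}

Such a system can be turned into a truth table with $O(w)$ variables. The construction is a version of the parity padding used in~\cite{Gim65,Fel09,AHM08}.

\begin{lemma}\label{lemma:system}
 From a containment system of width $w$, one can compute, in time polynomial in $2^w$ and in the number of patterns, the truth table of a function $f$ of $2w+1$ variables such that
 \begin{align*}
  2^w\,\opt&\leq\size t(f)\leq 2^w(\opt+1),\\
  (w+1)\,2^w\,\opt&\leq\size l(f)\leq(2w+1)\,2^w(\opt+1).
 \end{align*}
 In particular, for $a\geq1$, approximating either measure within $g/4$ distinguishes $\opt\leq a$ from $\opt>ga$.
\end{lemma}

\begin{proof}
 Identify subsets of the ground set with vectors $x\in\set{0,1}^w$. Let $P$ be the set of points, and let $U\supseteq P$ be the set of all $x$ that contain a pattern. For $z\in\set{0,1}^{w+1}$, let $f(x,z)=1$ if and only if either $x\in U\setminus P$, or $x\in P$ and $z$ has odd parity.

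 For the upper bounds, fix an optimal cover. For each of its patterns and each of the $2^w$ odd vectors $z$, take the term that fixes $z$ and requires $x$ to contain the pattern. For each $x\in U\setminus P$, add the term that fixes $x$. The disjunction of these terms is $f$.

 For the lower bounds, fix a DNF formula for $f$ and an odd vector $z$. Consider the terms that are satisfied by $(x,z)$ for some $x\in P$. Each of them mentions all $w+1$ variables of $z$, since flipping any of these changes $f(x,z)$ to $0$. Hence different vectors $z$ give different terms. For such a term, let $x'$ be the set of $x$-variables that occur in it positively. Then $(x',z)$ satisfies the term, so $x'\in U$, and we can choose a pattern inside $x'$. This pattern is contained in every $x$ for which $(x,z)$ satisfies the term. The chosen patterns therefore form a cover, and so each odd $z$ accounts for at least $\opt$ terms.

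 The last statement follows from $a+1\leq 2a$ and $2w+1<2(w+1)$.
\end{proof}

For a set $Q$ with at least two elements, a \emph{$Q$-register} is a copy of $[\ell]\times\set{0,1}$ inside the ground set, where $\ell=\lceil\log\card Q\rceil$. We give the elements of $Q$ distinct binary names of length $\ell$. The \emph{code} of the element with name $b_1\dots b_\ell$ is the subset $\set{(j,b_j)\mid j\in[\ell]}$. Codes are non-empty, and no code contains another one.

\subsection{Hardness Results: Reducing from Constraint Satisfaction}

Our \NP-hardness result starts from the following PCP theorem with sub-constant error. See Section~1 of~\cite{DHK15} for a discussion of this range of parameters.

\begin{theorem}[\cite{RS97,AS03,DFK11}]\label{theorem:pcp}
 There is a constant $r$ such that the following holds for every constant $a>0$. Instances of SAT of length $n$ can be mapped in polynomial time to lists of constraints, each on $r$ variables, over an alphabet $\Sigma$ of size $(\log n)^{O(1)}$. Satisfiable instances are mapped to satisfiable lists. For unsatisfiable instances, no assignment satisfies more than a fraction $(\log n)^{-a}$ of the constraints.
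\end{theorem}

The alphabet is too large to give each symbol its own element of the ground set. We instead represent each symbol by a small subset of a set of size $\log n$, in such a way that half of this set contains only few symbols. This is a disperser, and Umans~\cite{Uma99} used dispersers in the same way to amplify gaps for minimization problems in $\Sigma^p_2$.

\begin{theorem}\label{theorem:np}
 There is a constant $c>0$ such that approximating $\MinDNF{t/l}$ within $c\log N/\log\log N$ is \NP-hard.
\end{theorem}

\begin{proof}
 Apply Theorem~\ref{theorem:pcp} with $a=r+1$, and assume that $n$ is large. Let the constraints be indexed by $e\in[E]$, and let $u_j(e)$ be the $j$-th variable of constraint $e$. By adding dummy variables, we may assume that the $r$ variables of each constraint are distinct. Let $b=\lceil\log n\rceil$ and $\ell=\lceil\log\card\Sigma\rceil=O(\log\log n)$.

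 We first construct non-empty sets $X_\alpha\subseteq[b]$ for $\alpha\in\Sigma$, each of size at most $\ell$, such that
 \begin{equation}\label{eq:disperser}
  \card{\set{\alpha\mid X_\alpha\subseteq A}}\leq b+1\quad\text{for all }A\subseteq[b]\text{ with }\card A\leq b/2.
 \end{equation}
 We choose the sets one at a time. Let $\Phi$ be the sum of $2^{n(A)}$ over all $A$ with $\card A\leq b/2$, where $n(A)$ counts the sets chosen so far that lie in $A$. Initially, $\Phi\leq2^b$. If the next set consists of $\ell$ independent uniform elements of $[b]$, then the expected new value is at most $(1+2^{-\ell})\Phi$. We find a choice that is at least this good by trying all $b^\ell=n^{o(1)}$ possibilities. In the end, $\Phi\leq2^b(1+2^{-\ell})^{\card\Sigma}<2^{b+2}$, which gives~\eqref{eq:disperser}.

 For each $j\in[r]$, the ground set contains an $[E]$-register and a copy of $[b]$. The width is thus $\Theta(\log n)$. For $j\in[r]$, $e\in[E]$, and $p\in[b]$, the pattern $(j,e,p)$ consists of the code of $e$ in the $j$-th register and the element $p$ of the $j$-th copy of $[b]$.

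 A \emph{candidate} is given by a constraint $e$, constraints $e_1,\dots,e_r$ with $u_j(e_j)=u_j(e)$, and non-empty sets $Z_1,\dots,Z_r\subseteq[b]$. It is the subset of the ground set that has, for each $j$, the code of $e_j$ in the $j$-th register and $Z_j$ in the $j$-th copy of $[b]$. We make it a point if for every tuple $(\alpha_1,\dots,\alpha_r)$ satisfying $e$, there is a $j$ with $X_{\alpha_j}\cap Z_j\neq\emptyset$.

 If an assignment $I$ satisfies all constraints, then the patterns $(j,e,p)$ with $p\in X_{I(u_j(e))}$ form a cover. Hence $\opt\leq rE\ell$.

 Conversely, assume that there is a cover with at most $Eb/4$ patterns. Let $A(j,e)$ be the set of all $p$ such that $(j,e,p)$ is in the cover. For each $j$ and each variable $u$ that occurs in position $j$, let $B(j,u)$ be a smallest set among the $A(j,e)$ with $u_j(e)=u$. Then
 $$\sum_{e\in[E]}\sum_{j\in[r]}\card{B(j,u_j(e))}\leq Eb/4.$$
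 So for at least half of the constraints $e$, all $r$ sets $B(j,u_j(e))$ have size at most $b/2$. Fix such an $e$. Consider the candidate in which $e_j$ is the constraint that defines $B(j,u_j(e))$, and $Z_j$ is the complement of this set. It contains no pattern of the cover, and so it is not a point. Hence $e$ is satisfied by a tuple $(\alpha_1,\dots,\alpha_r)$ with $X_{\alpha_j}\subseteq B(j,u_j(e))$ for all $j$.

 For each variable $u$, list all $\alpha$ such that $X_\alpha\subseteq B(j,u)$ for some $j$ with $\card{B(j,u)}\leq b/2$. By~\eqref{eq:disperser}, each list has at most $r(b+1)$ entries. Assign to each variable a random entry of its list, or any value if the list is empty. The expected fraction of satisfied constraints is at least $\frac12(r(b+1))^{-r}>(\log n)^{-r-1}$. Thus the instance of SAT is satisfiable.

 We have obtained the gap $b/(4r\ell)=\Omega(\log n/\log\log n)$. Lemma~\ref{lemma:system} yields a truth table with $\log N=\Theta(\log n)$, and the theorem follows.
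\end{proof}

\section{Minimization within a Logarithmic Factor}\label{sect:tight}

The reduction above loses the factor $\ell$ because a satisfying assignment needs $\ell$ patterns for each symbol. To remove this loss, we start from a different problem. The following result is due to Petrank~\cite{Pet94}; for the version with regular graphs, see~\cite{FHKS02}.

\begin{theorem}[\cite{Pet94,FHKS02}]\label{theorem:coloring}
 There is a rational $\varepsilon\in(0,1)$ such that it is \NP-hard to distinguish regular graphs that are $3$-colorable from regular graphs in which every assignment of three colors makes at least a fraction $\varepsilon$ of the edges monochromatic.
\end{theorem}

We call graphs of the second kind \emph{far}. In this section, $G$ is a regular graph with vertex set $Y$, and colors are elements of the field $\Ft$. We fix the constants
$$\gamma=\varepsilon/54,\qquad\theta=\gamma/22,\qquad\nu=1-\gamma/8.$$

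The plan is as follows. A coloring gives each short tuple of vertices a checksum, which takes one of $q$ values. In a $3$-colorable graph, a cover only has to pay for one checksum per tuple. We want to show that in a far graph, it has to pay for a constant fraction of all checksums, and we need a ground set of size $O(q)$ for this. To find a point that a cheap cover misses, we change the tuple one vertex at a time. In each round, we record in the point the checksums that are still possible but have not been paid for, and continue with the remaining ones. After $O(\log q)$ rounds, none remain.

Using $q$ elements of the ground set per round would again lose a factor of $\log q$. We show that the number of possible checksums decreases geometrically, and that smaller sets can be recorded in less space. The total width is then a convergent series. The set disjointness protocol of H{\aa}stad and Wigderson~\cite{HW07} saves a logarithmic factor in a similar way.

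\subsection{Filters for Sparse Sets}

A pattern can only test whether certain elements are present in a point. We therefore need a compressed representation of sparse sets in which membership is a disjunction of few such tests, and in which there are no false positives. We obtain it from cuckoo hashing with three choices~\cite{FPSS05}.

\begin{definition}
 A \emph{filter of capacity $a$} for a set $W$ is a set $F$ together with subsets $F(\sigma,o)\subseteq F$, for $\sigma\in W$ and $o\in[3]$, with the following property. For every $K\subseteq W$ with $\card K\leq a$, there is a set $F[K]\subseteq F$ such that
 $$K=\set{\sigma\in W\mid F(\sigma,o)\subseteq F[K]\text{ for some }o\in[3]}.$$
\end{definition}

\begin{lemma}\label{lemma:filter}
 Let $\card W=q$, and let $a\in[q]$. A filter of capacity $a$ with $\card F\leq18\,a^{1/4}q^{3/4}$ can be computed in time $2^{O(q)}$.
\end{lemma}

\begin{proof}
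 Let $b=\lceil4\sqrt{aq}\rceil$, so that $a\leq b\leq5\sqrt{aq}$. For a map $h\colon W\times[3]\to[b]$, an \emph{obstruction} is a pair of sets $K\subseteq W$ and $B\subseteq[b]$ with $1\leq\card K=\card B\leq a$ and $h(K\times[3])\subseteq B$. For a uniformly random $h$, the expected number of obstructions is
 $$\sum_{j=1}^a\binom qj\binom bj\Bigl(\frac jb\Bigr)^{3j}\leq\sum_{j=1}^a\Bigl(\frac{\mathrm e^2qj}{b^2}\Bigr)^j\leq\sum_{j\geq1}\Bigl(\frac{\mathrm e^2}{16}\Bigr)^j<1.$$
 There are at most $2^{q+b}\leq2^{6q}$ pairs $(K,B)$. The method of conditional expectations therefore finds a map $h$ without obstructions in time $2^{O(q)}$.

 Call the elements of $[b]$ \emph{cells}. If cell $p$ has $n_p$ preimages under $h$, we give it $\lceil\sqrt{n_p}\rceil$ \emph{rows} and the same number of \emph{columns}. Let $F$ be the set of all rows and columns of all cells. Each $F(\sigma,o)$ consists of one row and one column of the cell $h(\sigma,o)$, where different preimages receive different pairs. By the Cauchy--Schwarz inequality,
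 $$\card F\leq2b+2\sqrt{3qb}\leq(10+2\sqrt{15})\,a^{1/4}q^{3/4}\leq18\,a^{1/4}q^{3/4}.$$

 Now let $\card K\leq a$. Since there are no obstructions, Hall's theorem gives indices $o(\sigma)$ for $\sigma\in K$ such that the cells $h(\sigma,o(\sigma))$ are distinct. Let $F[K]$ be the union of the sets $F(\sigma,o(\sigma))$. It has at most one row and one column in each cell, so it contains no further set $F(\sigma,o)$.
\end{proof}

\subsection{Checksums along Random Walks}

For vertices $y$ and $y'$, let
$$D(y,y')=\begin{cases}\set0&\text{if }y=y',\\ \set{1,2}&\text{if }y\text{ and }y'\text{ are adjacent},\\ \Ft&\text{otherwise.}\end{cases}$$
Every proper coloring $\chi$ satisfies $\chi(y')-\chi(y)\in D(y,y')$. A \emph{random successor} of $y$ is, with probability $1/3$ each, the vertex $y$ itself, a uniform neighbor of $y$, or a uniform vertex of $G$. Since $G$ is regular, a random successor of a uniform vertex is uniform.

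In a far graph, every pair of colorings fails the test given by $D$ with constant probability. The next lemma says that putting weights on the vertices does not help. It is a simple instance of the analytic treatment of games on expanders by Dinur and Steurer~\cite{DS14}.

\begin{lemma}\label{lemma:one vertex}
 Let $G$ be far, let $\varphi,\psi\colon Y\to\Ft$, and let $a,b\colon Y\to\mathbb R_{\geq0}$. If $y$ is uniform and $y'$ is a random successor of $y$, then
 $$\Ex\bigl[a(y)\,b(y')\,\mathbf 1\{\psi(y')-\varphi(y)\in D(y,y')\}\bigr]\leq(1-\gamma)\sqrt{\Ex\, a(y)^2}\sqrt{\Ex\, b(y)^2}.$$
\end{lemma}

\begin{proof}
 Let $B$ be the event that $\psi(y')-\varphi(y)\notin D(y,y')$. Let $p_1$ be the fraction of vertices on which $\varphi$ and $\psi$ differ, and let $p_2$ be the fraction of directed edges $(y,y')$ with $\varphi(y)=\psi(y')$. If an edge $(y,y')$ is monochromatic under $\varphi$, then $\varphi(y')\neq\psi(y')$ or $\varphi(y)=\psi(y')$. Hence $p_1+p_2\geq\varepsilon$, and the first two kinds of successors give $\Pr[B]\geq\varepsilon/3$.

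 We may assume that $\Ex\,a^2=\Ex\,b^2=1$. Write the left-hand side of the claim as $1-\delta$. Then
 $$2\delta=\Ex\bigl[(a(y)-b(y'))^2\,\mathbf 1_{\overline B}\bigr]+\Ex\bigl[(a(y)^2+b(y')^2)\,\mathbf 1_B\bigr].$$
 This shows that $\Ex[a(y)^2\mathbf 1_B]\leq2\delta$. As $a$ and $b$ are non-negative, it also shows that $\Ex(a(y)-b(y'))^2\leq2\delta$. With probability $1/3$, the successor is chosen independently of $y$, and therefore $\mathrm{Var}(a)\leq6\delta$. Let $\mu=\Ex\,a$. The triangle inequality gives
 $$\mu\sqrt{\Pr[B]}\leq\sqrt{\Ex[a(y)^2\mathbf 1_B]}+\sqrt{\mathrm{Var}(a)}\leq4\sqrt\delta.$$
 Thus $1=\mu^2+\mathrm{Var}(a)\leq48\delta/\varepsilon+6\delta\leq54\delta/\varepsilon$, that is, $\delta\geq\gamma$.
\end{proof}

Now let $W=\Ft^k$ and $q=3^k$. We call non-zero vectors $v_1,\dots,v_m\in W$ \emph{balanced} if
$$\frac1m\sum_{i=1}^m\cos\bigl(2\pi\langle\xi,v_i\rangle/3\bigr)\leq\theta^2\quad\text{for all }\xi\in W\setminus\set0.$$
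We need the following standard facts about random Cayley graphs (cf.~\cite{AR94}).

\begin{lemma}\label{lemma:balanced}
 Balanced vectors exist whenever $m\geq2k/\theta^4$. If $v_1,\dots,v_m$ are balanced and $h\colon W\to\mathbb R$ has at most $\theta^2q$ non-zero values, then
 $$\frac1m\sum_{i=1}^m\sum_{\sigma\in W}h(\sigma)h(\sigma+v_i)\leq2\theta^2\sum_{\sigma\in W}h(\sigma)^2.$$
\end{lemma}

\begin{proof}
 Choose the $v_i$ independently and uniformly from $W\setminus\set0$. For fixed $\xi\neq0$, each cosine lies in $[-1/2,1]$ and has negative mean. By Hoeffding's inequality, the condition fails for $\xi$ with probability at most $\exp(-8m\theta^4/9)<3^{-k}$. This proves existence.

 For the second claim, let $\hat h(\xi)=\sum_\sigma h(\sigma)\,\omega^{\langle\xi,\sigma\rangle}$, where $\omega$ is a primitive third root of unity. The left-hand side equals
 $$\frac1q\sum_{\xi\in W}|\hat h(\xi)|^2\cdot\frac1m\sum_{i=1}^m\cos\bigl(2\pi\langle\xi,v_i\rangle/3\bigr).$$
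 The summand for $\xi=0$ is at most $\theta^2\sum_\sigma h(\sigma)^2$ by the Cauchy--Schwarz inequality. By Parseval's identity, the same bound holds for the sum of all other summands.
\end{proof}

Fix balanced vectors $v_1,\dots,v_m$. A \emph{state} is a pair $x=(\kappa,y)$ from the set $S=\set{0,1}^m\times Y^m$. The bits $\kappa_i$ will later determine where the vertices $y_i$ are stored. If a coloring $\chi$ is defined on $y_1,\dots,y_m$, then the \emph{checksum} of $x$ is
$$\chi(x)=\sum_{i=1}^m\chi(y_i)\,v_i\in W.$$
A \emph{step in direction $i$} leads from $x$ to a state $x'$ by flipping $\kappa_i$ and replacing $y_i$ with a random successor $y'_i$. Such a step preserves the uniform distribution on $S$. We put
$$\Delta(x,x')=\set{\alpha v_i\mid\alpha\in D(y_i,y'_i)}.$$
This set has at most three elements, and it contains $\chi(x')-\chi(x)$ whenever $\chi$ is proper on the vertices of $x$ and $x'$.

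For $f,g\colon S\times W\to\mathbb R$, we use the inner product $\langle f,g\rangle=\Ex_x\sum_\sigma f(x,\sigma)g(x,\sigma)$, where $x$ is uniform, and the corresponding norm. We define operators $M_i$ and $M$ by
$$(M_ig)(x,\sigma)=\Ex_{x'}\sum_{\tau\in\Delta(x,x')}g(x',\sigma+\tau),\qquad M=\frac1m\sum_{i=1}^mM_i,$$
where $x'$ is obtained from $x$ by a step in direction $i$. For non-negative $f$ and $g$, enlarging $\Delta(x,x')$ to $\Ft v_i$ and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:trivial}
 \langle f,M_ig\rangle\leq3\norm f\norm g.
\end{equation}

\begin{definition}
 A function $u\colon S\times W\to[0,1]$ is \emph{thin} if for every state $x$, there are at most $\theta^2q$ values $\sigma$ with $u(x,\sigma)>\theta$.
\end{definition}

The following lemma is the core of the proof. After multiplication with thin functions, the factor $3$ in~\eqref{eq:trivial} drops below $1$. The reason is that a typical element of a sparse subset of $W$ is alone on its line in a random direction $v_i$. On each line, we then see a single color for each vertex, and Lemma~\ref{lemma:one vertex} applies.

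\begin{lemma}\label{lemma:contraction}
 Let $G$ be far, let $u$ and $u'$ be thin, and let $f,g\geq0$. Then $\langle uf,M(u'g)\rangle\leq\nu^4\norm f\norm g$.
\end{lemma}

\begin{proof}
 We may assume that $\norm f=\norm g=1$. Let $h$ agree with $uf$ where $u>\theta$, and be $0$ elsewhere. Then $\norm h\leq1$ and $\norm{uf-h}\leq\theta$. An \emph{$i$-line} is a coset of $\Ft v_i$ in $W$. Obtain $f_i$ from $h$ by keeping, for each state and each $i$-line, one largest of the three values, and replacing the other two with $0$.

 If the values on a line are $h_1\geq h_2\geq h_3\geq0$, then $h_2^2+h_3^2\leq h_1h_2+h_2h_3+h_3h_1$. Summing over the lines and applying Lemma~\ref{lemma:balanced} for each state, we get
 $$\frac1m\sum_i\norm{h-f_i}^2\leq\Ex_x\,\frac1m\sum_i\sum_\sigma h(x,\sigma)h(x,\sigma+v_i)\leq2\theta^2.$$
 Let $\tilde f_i=uf-f_i\geq0$. Since $uf-h$ and $h-f_i$ have disjoint supports, the average of $\norm{\tilde f_i}^2$ is at most $3\theta^2$. So the average of $\norm{\tilde f_i}$ is at most $\sqrt3\,\theta$. We decompose $u'g=g_i+\tilde g_i$ in the same way.

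 We claim that $\langle f_i,M_ig_i\rangle\leq1-\gamma$. Fix $\kappa$, all vertices $y_j$ with $j\neq i$, and an $i$-line $\sigma_0+\Ft v_i$. If the $i$-th vertex of the state is $y$, then $f_i$ vanishes on this line except for at most one position. Write this position as $\sigma_0+\varphi(y)v_i$, and let $a(y)$ be the value there. If $f_i$ vanishes on the whole line, then $\varphi(y)$ is arbitrary and $a(y)=0$. Define $\psi$ and $b$ from $g_i$ in the same way, with $\kappa_i$ flipped. The contribution of the fixed data to $\langle f_i,M_ig_i\rangle$ is exactly the left-hand side in Lemma~\ref{lemma:one vertex}. We apply that lemma, sum over the lines, and average over $\kappa$ and the $y_j$. By the Cauchy--Schwarz inequality, the result is at most $(1-\gamma)\norm{f_i}\norm{g_i}\leq1-\gamma$.

 Together with~\eqref{eq:trivial}, this gives
 \begin{align*}
  \langle uf,M_i(u'g)\rangle&=\langle f_i,M_ig_i\rangle+\langle\tilde f_i,M_i(u'g)\rangle+\langle f_i,M_i\tilde g_i\rangle\\
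  &\leq1-\gamma+3\norm{\tilde f_i}+3\norm{\tilde g_i}.
 \end{align*}
 The average over $i$ is at most $1-\gamma+6\sqrt3\,\theta\leq1-\gamma/2\leq\nu^4$.
\end{proof}

A \emph{free walk} $x_0,\dots,x_r$ starts in a uniform state and makes $r$ steps in independent uniform directions. A \emph{trail} along a walk is a sequence $\sigma_0,\dots,\sigma_r\in W$ with $\sigma_{j+1}-\sigma_j\in\Delta(x_j,x_{j+1})$ for all $j<r$.

\begin{corollary}\label{cor:trails}
 Let $G$ be far, and let $u_0,\dots,u_r$ be thin. For a free walk $x_0,\dots,x_r$, we have
 $$\Ex\sum_{\text{trails}}\ \prod_{j=0}^ru_j(x_j,\sigma_j)^2\leq q\,\nu^{4r}.$$
\end{corollary}

\begin{proof}
 Let $U_j$ be the operator that multiplies by $u_j$. The expectation equals
 $$\bigl\langle u_0,\,(U_0MU_1)(U_1MU_2)\cdots(U_{r-1}MU_r)\,u_r\bigr\rangle.$$
 Each of the $r$ factors has non-negative entries, so its operator norm is at most $\nu^4$ by Lemma~\ref{lemma:contraction}. Finally, $\norm{u_0}$ and $\norm{u_r}$ are at most $\sqrt q$.
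\end{proof}

\subsection{Hardness Results: Reducing from Colorability}

One difficulty remains. Our patterns carry a time stamp, and a cheap cover can afford to pay for all checksums at a few of the times. If these were always the first rounds, the decrease would begin too late. We therefore let the rounds start at a random time. A pattern then does not know in which round it will be used, so it has elements in filters of all capacities. To keep the rounds from interfering with each other, we use several copies of each filter, and we leave a small fraction of the rounds idle.

\begin{theorem}\label{theorem:tight}
 There is a constant $c>0$ such that $\MinDNF{t/l}$ cannot be approximated within $c\log N$ in polynomial time, unless $\NP\subseteq\DT$.
\end{theorem}

\begin{proof}
 Fix a constant $\eta\in(0,1)$ such that $1/\eta$ is an integer and $\theta^{4\eta}\geq\nu$. Let
 $$C=\frac6{\nu^2(1-\nu)},\qquad L_\rho=\frac2\eta(\rho+1)^2\quad(\rho=0,1,2,\dots).$$
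 Note that $L_\rho>\rho$ and $\sum_\rho1/L_\rho\leq\eta$.

 Let $G$ be an instance of the problem in Theorem~\ref{theorem:coloring} with $n$ vertices, where $n$ is large. We choose the following parameters:
 \begin{itemize}
  \item $q=3^k$ is the least power of $3$ with $q\geq\log n\cdot\log\log n$, and $W=\Ft^k$.
  \item $T$ is the least integer with $Cq\nu^T<1$.
  \item $m$ is the least integer with $m\geq T/(1-\nu)$ and $m\geq2k/\theta^4$. In particular, $m\geq2T$.
  \item $a_\rho=\min\set{q,\lfloor Cq\nu^\rho\rfloor}$ for $0\leq\rho<T$. By the choice of $T$, we have $a_\rho\geq1$.
 \end{itemize}
 Then $k$, $T$, and $m$ are $O(\log\log n)$. Balanced vectors $v_1,\dots,v_m$ exist by Lemma~\ref{lemma:balanced}, and exhaustive search finds them in time $2^{O(k^2)}$.

 We now define a containment system. Its ground set is the disjoint union of
 \begin{itemize}
  \item a $Y$-register $R_{i,\beta}$ for each $i\in[m]$ and $\beta\in\set{0,1}$,
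  \item a $\set{0,1}^m$-register $Q_t$ for each \emph{time} $t\in\set{0,\dots,2T-1}$, and
  \item a filter $F_{\rho,j}$ for $W$ of capacity $a_\rho$, as given by Lemma~\ref{lemma:filter}, for each $0\leq\rho<T$ and each residue $j$ modulo $L_\rho$.
 \end{itemize}
 For each time $t$, state $x=(\kappa,y)$, value $\sigma\in W$, and $o\in[3]$, there is a pattern $(t,x,\sigma,o)$. It consists of
 \begin{itemize}
  \item the code of $y_i$ in $R_{i,\kappa_i}$ for each $i\in[m]$,
  \item the code of $\kappa$ in $Q_t$, and
  \item the set $F_{\rho,\,t\bmod L_\rho}(\sigma,o)$ for each $0\leq\rho<T$.
 \end{itemize}
 This pattern \emph{agrees} with a coloring $\chi$ if $\sigma=\chi(x)$. A subset $z$ of the ground set is a point if it satisfies the following conditions:
 \begin{enumerate}
  \item[(P1)] The intersection of $z$ with each register $R_{i,\beta}$ is the code of a vertex. Let $Y(z)$ be the set of these at most $2m$ vertices.
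  \item[(P2)] The set $z$ contains a pattern.
  \item[(P3)] For every proper $3$-coloring $\chi$ of the subgraph induced by $Y(z)$, the set $z$ contains a pattern that agrees with $\chi$.
 \end{enumerate}
 By~(P1), a pattern contained in $z$ only involves vertices from $Y(z)$, so the checksums in~(P3) are defined.

 \begin{fact}\label{fact:width}
  The system has width $O(q)$ and can be computed in time $2^{O(q)}$.
 \end{fact}

 \begin{proof}
  The registers have $4m\lceil\log n\rceil+4Tm=O(q)$ elements in total. The filters have at most
  $$18\,C^{1/4}q\sum_{\rho\geq0}L_\rho\,\nu^{\rho/4}=O(q)$$
  elements, since the series converges. There are $2T\cdot(2n)^m\cdot3q=2^{O(q)}$ patterns. For each of the $2^{O(q)}$ subsets $z$, we check (P1)--(P3) by going through all patterns and at most $3^{2m}$ colorings.
 \end{proof}

 Let $H=2T\card S$ be the number of pairs $(t,x)$.

 \begin{fact}\label{fact:complete}
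  If $G$ is $3$-colorable, then $\opt\leq3H$.
 \end{fact}

 \begin{proof}
  Exactly $3H$ patterns agree with a fixed proper coloring of $G$. They form a cover by~(P3).
 \end{proof}

 From now on, let $G$ be far. We show that $\opt>\eta\theta^2qH/8$. Let $\mathcal C$ be any set of at most $\eta\theta^2qH/8$ patterns. We will construct a point that contains none of them. Define
 $$A_t(x)=\set{\sigma\in W\mid(t,x,\sigma,o)\in\mathcal C\text{ for some }o\in[3]},$$
 and call the pair $(t,x)$ \emph{heavy} if $\card{A_t(x)}>\theta^2q$. At most a fraction $\eta/8$ of all pairs are heavy.

 We call the numbers $0,\dots,T-1$ \emph{rounds}. Round $r$ is \emph{idle} if $r\equiv\rho\pmod{L_\rho}$ for some round $\rho<r$, and \emph{active} otherwise. Round $0$ is active. Among the rounds $0,\dots,r$, at most $\sum_\rho r/L_\rho\leq\eta r$ are idle.

 Choose a uniform state $x_0$ and a uniform sequence of $2T-1$ \emph{distinct} directions. Making steps in these directions gives a walk $x_0,\dots,x_{2T-1}$. Even if we condition on the directions, each $x_t$ is uniform. Independently of the walk, choose a uniform starting time $s\in\set{0,\dots,T-1}$. Round $r$ takes place at time $s+r$. We say that time $t$ is heavy if $(t,x_t)$ is heavy.

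 \begin{fact}\label{fact:heavy}
  With probability at least $3/4$, it holds for all rounds $r$ that at most $\eta(r+1)$ of the times $s,\dots,s+r$ are heavy.
 \end{fact}

 \begin{proof}
  We use the covering argument from the Hardy--Littlewood maximal inequality. Fix the walk, and let $h$ be its number of heavy times. Call a starting time \emph{bad} if the statement fails for it. Each bad starting time is the left end of an interval in which more than a fraction $\eta$ of the times are heavy. Take such an interval for the first bad starting time, then one for the first bad starting time to the right of this interval, and so on. These intervals are disjoint and contain all bad starting times. Hence there are at most $h/\eta$ bad starting times. Since $\Ex\,h\leq2T\cdot\eta/8$, the time $s$ is bad with probability at most $1/4$.
 \end{proof}

 For a given $s$ and a round $j$, define
 $$u_j(x,\sigma)=\begin{cases}\theta&\text{if }j\text{ is idle or }(s+j,x)\text{ is heavy},\\ \mathbf 1\{\sigma\in A_{s+j}(x)\}&\text{otherwise.}\end{cases}$$
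 These functions are thin, and they do not depend on the walk. The \emph{weight} of a trail $\sigma_0,\dots,\sigma_r$ along $x_s,\dots,x_{s+r}$ is $\prod_{j=0}^ru_j(x_{s+j},\sigma_j)^2$. Let $X_r$ be the total weight of all such trails.

 \begin{fact}\label{fact:weight}
  With probability at least $1/2$, we have $X_r\leq2q\nu^{2r}/(1-\nu)$ for all rounds $r$.
 \end{fact}

 \begin{proof}
  Fix $s$ and $r$. The sequence $x_s,\dots,x_{s+r}$ is distributed as a free walk conditioned on having distinct directions. This condition has probability at least $(1-T/m)^r\geq\nu^r$. Corollary~\ref{cor:trails} therefore gives $\Ex\,X_r\leq q\nu^{3r}$. It follows that $\sum_r\nu^{-2r}X_r$ has expectation at most $q/(1-\nu)$, and we apply Markov's inequality to this sum.
 \end{proof}

 We fix a walk and a starting time for which the conclusions of Facts~\ref{fact:heavy} and~\ref{fact:weight} both hold. We now define the set $Z_r$ of checksums that are still possible in round $r$, and the set $K_r$ of those that we record. Let $Z_0=W$, and for $0\leq r<T$, let
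 \begin{align*}
  K_r&=\begin{cases}Z_r\setminus A_{s+r}(x_{s+r})&\text{if }r\text{ is active},\\ \emptyset&\text{if }r\text{ is idle},\end{cases}\\
  Z_{r+1}&=(Z_r\setminus K_r)+\Delta(x_{s+r},x_{s+r+1}).
 \end{align*}

 \begin{fact}\label{fact:decay}
  We have $\card{K_r}\leq a_r$ for all rounds $r$. Moreover, $K_0\neq\emptyset$ and $Z_T=\emptyset$.
 \end{fact}

 \begin{proof}
  By induction, every element of $Z_r\setminus K_r$ is the end of a trail $\sigma_0,\dots,\sigma_r$ with $\sigma_j\in Z_j\setminus K_j$ for all $j$. If round $j$ is active and time $s+j$ is not heavy, then $\sigma_j\in A_{s+j}(x_{s+j})$, and so the $j$-th factor of the weight is $1$. All other factors are $\theta^2$, and there are at most $2\eta(r+1)$ of them. The trail thus has weight at least $\theta^{4\eta(r+1)}\geq\nu^{r+1}$. Consequently,
  $$\card{Z_{r+1}}\leq3\card{Z_r\setminus K_r}\leq\frac{3X_r}{\nu^{r+1}}\leq\frac{6q\nu^{r-1}}{1-\nu}=Cq\nu^{r+1}.$$
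  Since also $\card{Z_0}=q=a_0$, we get $\card{K_r}\leq\card{Z_r}\leq a_r$ for $r<T$, and $\card{Z_T}<1$. Finally, Fact~\ref{fact:heavy} with $r=0$ shows that time $s$ is not heavy. Hence $K_0=W\setminus A_s(x_s)$ is non-empty.
 \end{proof}

 We use these sets to define a subset $z$ of the ground set:
 \begin{itemize}
  \item The walk uses each direction at most once, so all of its states with $\kappa_i=\beta$ have the same $i$-th vertex. In $R_{i,\beta}$, we take the code of this vertex. If there is no such state, we take the code of an arbitrary vertex.
  \item For each active round $r$, we take the code of the bit vector of $x_{s+r}$ in $Q_{s+r}$. From the other registers $Q_t$, we take nothing.
  \item For each active round $r$, we call the filter $F=F_{r,\,(s+r)\bmod L_r}$ \emph{reserved for} $r$, and take its subset $F[K_r]$, which exists by Fact~\ref{fact:decay}. Every filter that is not reserved is included in $z$ entirely.
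 \end{itemize}

 \begin{fact}\label{fact:content}
  Let $t$ be a time, $x\in S$, and $\sigma\in W$. The set $z$ contains the pattern $(t,x,\sigma,o)$ for some $o$ if and only if there is an active round $r$ with $t=s+r$, $x=x_t$, and $\sigma\in K_r$.
 \end{fact}

 \begin{proof}
  The part of the pattern in $Q_t$ lies in $z$ exactly if $t=s+r$ for an active round $r$, and $x$ has the same bit vector as $x_t$. Given this, the parts in the registers $R_{i,\beta}$ lie in $z$ exactly if $x=x_t$.

  For the filters, only the reserved ones matter. The pattern uses the filter reserved for an active round $\rho$ if and only if $r\equiv\rho\pmod{L_\rho}$. This is false for $\rho<r$, because $r$ is active. It is false for $\rho>r$, because then $0<\rho-r<L_\rho$. So the only remaining condition is $F(\sigma,o)\subseteq F[K_r]$ for the filter $F$ reserved for $r$. It holds for some $o$ if and only if $\sigma\in K_r$.
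 \end{proof}

 Each $K_r$ is disjoint from $A_{s+r}(x_{s+r})$. By Fact~\ref{fact:content}, the set $z$ therefore contains no pattern from $\mathcal C$. It remains to check that $z$ has to be covered.

 \begin{fact}
  The set $z$ is a point.
 \end{fact}

 \begin{proof}
  Condition (P1) holds by construction, and (P2) follows from Fact~\ref{fact:content} and $K_0\neq\emptyset$. For (P3), let $\chi$ be a proper coloring of the subgraph induced by $Y(z)$. All vertices of the walk lie in $Y(z)$, so the checksums $\sigma_r=\chi(x_{s+r})$ for $0\leq r\leq T$ form a trail. We have $\sigma_0\in Z_0$, and $\sigma_r\in Z_r\setminus K_r$ implies $\sigma_{r+1}\in Z_{r+1}$. Since $Z_T$ is empty, there is a round $r$ with $\sigma_r\in K_r$. This round is active, and by Fact~\ref{fact:content}, the set $z$ contains a pattern $(s+r,x_{s+r},\sigma_r,o)$. This pattern agrees with $\chi$.
 \end{proof}

 Hence $\mathcal C$ is not a cover, and $\opt>\eta\theta^2qH/8$ for every far graph. Compared with Fact~\ref{fact:complete}, this is a gap of $g=\eta\theta^2q/24$. By Fact~\ref{fact:width} and Lemma~\ref{lemma:system}, we obtain a truth table with $\log N=O(q)$ in time $2^{O(q)}$. For a sufficiently small constant $c>0$, we thus have $c\log N\leq g/4$. A polynomial-time algorithm with ratio $c\log N$ then distinguishes $3$-colorable graphs from far graphs in time $2^{O(q)}=n^{O(\log\log n)}$. By Theorem~\ref{theorem:coloring}, this implies $\NP\subseteq\DT$.
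\end{proof}

\subsection{Classification Theorem}

Theorems~\ref{theorem:np} and~\ref{theorem:tight}, together with Propositions~\ref{prop:duality} and~\ref{prop:greedy}, give our main result.

\begin{theorem}
 There is a constant $c>0$ such that each of the problems $\MinDNF t$, $\MinDNF l$, $\MinCNF t$, and $\MinCNF l$ has the following properties:
 \begin{enumerate}
  \item It can be approximated within $1+\ln N$ in polynomial time.
  \item It cannot be approximated within $c\log N$ in polynomial time, unless $\NP\subseteq\DT$.
  \item It cannot be approximated within $c\log N/\log\log N$ in polynomial time, unless $\PTIME=\NP$.
 \end{enumerate}
\end{theorem}

The same holds for truth tables with don't-care entries. Fully specified tables are a special case, and the greedy algorithm applies with the terms that avoid all entries with value $0$.

\section{Conclusion and Open Questions}

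Assuming $\NP\not\subseteq\DT$, the best polynomial-time approximation ratio for two-level logic minimization is $\Theta(\log N)$. Thus the greedy algorithm is optimal up to a constant factor.

If we only assume $\PTIME\neq\NP$, a factor of $\log\log N$ remains between the upper and the lower bound. The reduction in Section~\ref{sect:tight} is superpolynomial because a state consists of $\Theta(\log\log n)$ independently chosen vertices. We do not know whether a polynomial number of states can have the property in Lemma~\ref{lemma:contraction}.

Our constant $c$ is also very small. It remains open whether the threshold is $(1-o(1))\ln N$, as it is for set cover, or whether the structure of the cube allows a better leading constant.

\end{document}
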